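\documentclass[pre,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bo}{\boldsymbol{\omega}}
\begin{document}
\title{Beyond the hidden phase of Fock states; a sharp threshold for non-local effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $P$ spins are measured in a double Fock state of $N\gg P$ particles, the results are approximately those of a local model based on an unknown relative phase. We determine how accurately they can be reproduced by any local model at all.

The error of the hidden phase model is asymptotically $(2\pi e)^{-1/2}P/N$. We show that the error of the best local model is
\[
(2\pi e)^{-1/2}\max\left(\frac{P}{N}-\frac{2}{\ln P},\,0\right)+o(P/N)
\]
for any fixed ratio of the two populations. The lower bound comes from an explicit Bell test, and the upper bound from an explicit local model. There is therefore a sharp threshold at $P\simeq2N/\ln N$. Below it, the error of the hidden phase can be removed locally to leading order. Above it, Bell inequalities are violated even when the measured fraction of the particles tends to zero. Far above it, no local model improves on the hidden phase to leading order. For equal populations we also obtain a criterion for finite $N$, and violations that use transverse measurements only.
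\end{abstract}
\maketitle

PACS 03.65.Ta and Ud; 03.75.Gg

\bigskip

Two Bose-Einstein condensates with fixed populations have no definite relative phase, and yet they interfere \cite{JH,CD}. Consider for instance $N=N_a+N_b$ bosons that share an orbital state $\varphi$ and occupy two spin states $\alpha$ and $\beta$:
\begin{equation}
|\Phi_0\rangle=|N_a:\varphi,\alpha\ ;\ N_b:\varphi,\beta\rangle \label{fock}
\end{equation}
Lalo\"e \cite{FL} showed that, when $P\ll N$ spins are measured in transverse directions $\theta_i$, the probability of the results $\eta_i=\pm1$ is approximately:
\begin{equation}
\int_0^{2\pi}\frac{d\Phi}{2\pi}\prod_{i=1}^{P}\frac{1+x\,\eta_i\cos(\theta_i-\Phi)}{2}\ ;\qquad x=\frac{2\sqrt{N_aN_b}}{N} \label{hidden}
\end{equation}
This is a local model with additional variable $\Phi$, and ref.~\cite{FL} concluded that no Bell theorem applies to this situation.

Later work has approached the question from the other end. Lalo\"e and Mullin \cite{LM1,LM2} obtained the exact probabilities and found Bell violations for $P=N$ and $N_a=N_b$; these violations disappear if a single spin is missed. The spin part of (\ref{fock}) is a Dicke state, and the resistance of such states to particle loss has been studied under the name of persistency of non-locality \cite{BV,Barnea}. For W states ($N_b=1$) and two settings per particle, the fraction that can be lost lies between $2/5$ and $1/2$ \cite{Div}; for more highly excited Dicke states, the estimate of ref.~\cite{Wies} is $0.482$. Recent loss-tolerant tests based on Dicke encodings also need more than half of the particles \cite{SL}. In another line of work, inequalities with one and two-body correlations have revealed non-locality in Dicke and squeezed states \cite{Tura,Schmied}. The closest result to ours is that of Wagner et al.\ \cite{Wagner}, who showed that with many settings an arbitrarily weak squeezing can be sufficient. In the opposite direction, finite de Finetti theorems \cite{DF,CKMR} provide separable, hence local, approximations with an error of order $P/N$.

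These results do not say how much of this error is really non-local. We answer this question here. Let $\Delta_0$ be the largest error made by the hidden phase model on the probability of any event, and $\Delta$ the same quantity for the best local model; precise definitions are given in \S\ref{defs}. With the notation:
\begin{equation}
f=P/N\ ;\qquad \ell=\ln P\ ;\qquad \kappa=(2\pi e)^{-1/2}\ ;\qquad (y)_+=\max(y,0)
\end{equation}
our main result is that, when $P\to\infty$ and $f\to0$:
\begin{equation}
\Delta_0=\kappa f+o(f)\ ;\qquad\qquad \Delta=\kappa\left(f-\frac{2}{\ell}\right)_{+}+o(f) \label{main}
\end{equation}
If instead $f$ has a limit between $0$ and $1$, then $\Delta$ and $\Delta_0$ have the same non-zero limit.

In \S\ref{accuracy} we calculate $\Delta_0$. In \S\ref{nonlocal} we combine a measurement of the phase with a continuous form of the inequality of ref.~\cite{Wagner}, and then convert it into a bound on the probability of a single event; this gives the lower bound on $\Delta$. In \S\ref{model} we construct a local model that reaches this bound.

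\section{Accuracy of the hidden phase}
\label{accuracy}

We set $p=N_a/N$, $z=2p-1$ and $\zeta=z/x$, so that $x^2+z^2=1$. In all asymptotic statements $P\to\infty$, the ratio $p$ stays in a fixed closed subinterval of $(0,1)$, and $f$ stays below a fixed number smaller than $1$. The constants in the symbols $O(\cdot)$ may depend on these bounds, and on the fixed parameters $a$ and $\gamma$ introduced below, but not on $N$, $P$ or the measurements.

\subsection{Experiments and local models}
\label{defs}

As in ref.~\cite{LM2}, a preliminary spin-independent detection locates $P$ particles in $P$ separate regions. The spin of each is then measured along some unit vector $\mathbf u_i$, with result $\eta_i=\pm1$. We ignore any evolution between the measurements. An \emph{experiment} is a rule that selects the next particle and the next direction as a function of the previous results and of independent random numbers. Adjusting the directions in this way was already envisaged in ref.~\cite{FL}; here we also allow directions that are not transverse.

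A \emph{local model} consists of a random variable $\lambda$, whose distribution does not depend on the experiment, and of probabilities $\mathcal P_i(\eta|\mathbf u,\lambda)$ for each particle. Given $\lambda$, a sequence of results has probability $\prod_i\mathcal P_i(\eta_i|\mathbf u_i,\lambda)$. The \emph{error} of the model is the supremum, over all experiments and all events, of the modulus of the difference between its probability and the quantum probability. We call $\Delta$ the infimum of this error over all local models. If $\Delta>0$, the state of the $P$ spins is Bell non-local.

\subsection{The state of the measured spins}

We introduce the orthonormal vectors:
\begin{equation}
\mathbf n=(x\cos\Phi,\,x\sin\Phi,\,z)\ ;\quad \mathbf e_1=(-z\cos\Phi,\,-z\sin\Phi,\,x)\ ;\quad \mathbf e_2=(-\sin\Phi,\,\cos\Phi,\,0) \label{frame}
\end{equation}
We write $\sigma_{\mathbf u}$ for the Pauli operator along $\mathbf u$, and $\varrho_\Phi=(1+\sigma_{\mathbf n})/2$. Let $|D_k\rangle$ be the normalized symmetric state of $P$ spins of which $k$ are in state $\alpha$. The hidden phase model corresponds to the density operator:
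\begin{equation}
\rho_0=\int_0^{2\pi}\frac{d\Phi}{2\pi}\,\varrho_\Phi^{\otimes P}=\sum_k B_k|D_k\rangle\langle D_k|\ ;\qquad B_k=\mathcal B_P(k) \label{rho0}
\end{equation}
where $\mathcal B_n(j)=\binom nj p^j(1-p)^{n-j}$. This model is local, and gives (\ref{hidden}) for transverse directions. Averages in $\rho_0$ are written $\langle\cdot\rangle_0$.

In (\ref{fock}) the orbital and spin variables factorize. The exact state is therefore obtained by tracing the Dicke state over $N-P$ spins:
\begin{equation}
\rho=\sum_k H_k|D_k\rangle\langle D_k|\ ;\qquad H_k=\frac{\binom Pk\binom{N-P}{N_a-k}}{\binom N{N_a}}=r_kB_k\ ;\qquad r_k=\frac{\mathcal B_{N-P}(N_a-k)}{\mathcal B_N(N_a)} \label{rho}
\end{equation}
By Stirling's formula, the numerator of $r_k$ is $O(N^{-1/2})$ and the denominator is of exact order $N^{-1/2}$. Hence $r_k\le c$ for some constant $c$, and:
\begin{equation}
\rho\le c\,\rho_0 \label{dom}
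\end{equation}
For $N_a=N_b$ one can take $c=(1-f)^{-1/2}$. Indeed, if $\beta_n=\max_j\mathcal B_n(j)$, then $\beta_n=\beta_{n+1}$ for odd $n$, while $n\beta_n^2$ increases along even $n$ since $\beta_{n+2}/\beta_n=(n+1)/(n+2)$.

\subsection{Calculation of the error}

For each spin we define $s=(\sigma_z-z)/x$. It has zero mean and unit variance in $\varrho_\Phi$, and it obeys $s^2=1-2\zeta s$. We also define:
\begin{equation}
S=\sum_{i=1}^P s_i\ ;\qquad T=\sum_{i<j}s_is_j=\frac{S^2-P}{2}+\zeta S
\end{equation}
Their eigenvalues in $|D_k\rangle$ are written $S_k=2(k-Pp)/x$ and $T_k$. Stirling's formula gives, for $|k-Pp|\le p(1-p)(N-P)/2$:
\begin{equation}
\ln r_k=-\frac12\ln(1-f)-\frac{S_k^2}{2(N-P)}+O\!\left(\frac{1+|S_k|}{N}+\frac{|S_k|^3}{N^2}\right) \label{stirling}
\end{equation}
When $f$ is small this covers all values of $k$. Since $r_k\le c$, we have $r_k=1+\ln r_k+O(\ln^2r_k)$. The binomial moments satisfy $\langle|S|^j\rangle_0=O(P^{j/2})$, and we obtain in trace norm:
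\begin{equation}
\Big\|\rho-\rho_0+\frac1N T\rho_0\Big\|_1=\sum_kB_k\Big|r_k-1+\frac{T_k}{N}\Big|=O\!\left(f^2+\frac{f}{\sqrt P}\right) \label{first}
\end{equation}

Let $X$ be a standard Gaussian variable, and $\Gamma(a)$ the probability that $|X|\le a$. The number $\kappa$ is the density of $X$ at $1$. An integration by parts shows that the positive and negative parts of $1-X^2$ both have mean $2\kappa$. In $\rho_0$, the variable $S/\sqrt P$ converges in distribution to $X$ and has a bounded fourth moment, so that:
\begin{equation}
\|T\rho_0\|_1=\langle|T|\rangle_0=2\kappa P+o(P) \label{Tnorm}
\end{equation}
For the same reason, when $f\to0$, equation (\ref{first}) and the Berry-Esseen theorem give:
\begin{equation}
\sum_{|S_k|\le\sqrt P}H_k=\Gamma(1)+\kappa f+o(f)+O(P^{-1/2}) \label{window}
\end{equation}

The error $\Delta_0$ of the hidden phase is at most $\frac12\|\rho-\rho_0\|_1$, and this value is reached by measuring all spins along $Oz$. Equations (\ref{first}) and (\ref{Tnorm}) thus prove the first half of (\ref{main}). If $f$ has a non-zero limit, which we still call $f$, equation (\ref{stirling}) shows that the distribution of $S/\sqrt P$ in $\rho$ obeys a local limit theorem with variance $1-f$. Then:
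\begin{equation}
\Delta_0\to D(f)=\max_{a>0}\left[\Gamma\!\left(\frac{a}{\sqrt{1-f}}\right)-\Gamma(a)\right] \label{Df}
\end{equation}
These values of $\Delta_0$ are those of the classical comparison between sampling with and without replacement \cite{DF}. The hidden phase overestimates the fluctuations of $S$, because it ignores that the populations are fixed. We now examine whether another local model could correct this defect.

\section{Non-local effects with a small fraction of the particles}
\label{nonlocal}

We divide the $P$ particles into two groups. The first $K$ are measured along fixed directions, and their results define two orthogonal unit vectors $\hat{\mathbf n}$ and $\hat{\mathbf e}$. The other $M=P-K$ undergo a Bell test in the plane of these vectors.

\subsection{A Bell inequality}
\label{bell}

We choose $0<\tau<1$ and set $L=\ln(1/\tau)$. For each particle of the second group, a number $t$ is drawn independently with distribution $dt/(2L|t|)$ on $\tau\le|t|\le1$. A bar denotes the average over $t$. The direction of measurement, and a score $g$ attached to the result, are:
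\begin{equation}
\mathbf u(t)=\frac{(1-t^2)\,\hat{\mathbf n}+2t\,\hat{\mathbf e}}{1+t^2}\ ;\qquad
g=\begin{cases}t&\text{if }\eta=+1\\ -1/t&\text{if }\eta=-1\end{cases} \label{score}
\end{equation}
We also use the variable $v=1/t-t$. It has the sign of $t$, and $|dv|=(1+t^{-2})|dt|$. Both $|g|$ and $|v|$ are at most $1/\tau$, and $\bar t=\bar v=0$.

Consider a local model, and fix $\lambda$ and the results of the first group. The scores are then independent. For a given particle, let $A(t)$ be the probability of the result $-1$, and let $y$ and $y_2$ be the means of $g$ and $g^2$. Changing the variable from $t$ to $v$ gives:
\begin{equation}
y=-\overline{A\,(t+1/t)}=-\frac1{2L}\int A\,\mathrm{sgn}(v)\,dv\ ;\qquad
y_2-\overline{t^2}=\overline{A\,(t^{-2}-t^2)}=\frac1{2L}\int A\,|v|\,dv
\end{equation}
The integral of $A$ over one of the two half lines is therefore at least $2L|y|$. Since $0\le A\le1$, the integral of $A|v|$ is smallest when this weight fills the interval next to the origin, and so it is at least $(2Ly)^2/2$. Consequently:
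\begin{equation}
y^2\le\frac{y_2-\overline{t^2}}{L} \label{key}
\end{equation}
Since $\sum_{i\ne j}y_iy_j\ge-\sum_iy_i^2$ for the means $y_i$ of the different particles, every local model obeys:
\begin{equation}
\mathcal I=\sum_{i\ne j}\langle g_ig_j\rangle+\frac1L\sum_i\left(\langle g_i^2\rangle-\overline{t^2}\right)\ge0 \label{ineq}
\end{equation}
This holds both for the full average and for the average conditioned on given results of the first group.

In quantum mechanics, the score for a given $t$ is the observable $G=t(1+\sigma_{\mathbf u})/2-(1-\sigma_{\mathbf u})/2t$. With the projector $\Pi=(1-\sigma_{\hat{\mathbf n}})/2$, equation (\ref{score}) gives:
\begin{equation}
G=\sigma_{\hat{\mathbf e}}-v\,\Pi\ ;\qquad \overline G=\sigma_{\hat{\mathbf e}}\ ;\qquad \overline{G^2}=1+\overline{v^2}\,\Pi \label{G}
\end{equation}
Moreover $\overline{t^2}=(1-\tau^2)/2L$ and $\overline{v^2}=(\tau^{-2}-\tau^2)/2L-2$. Suppose that $\langle\sigma_{\hat{\mathbf n}}\rangle\ge C$ for the spins of the second group, with $0<C<1$. The choice $\tau^2=(1-C)/(1+C)$ gives $L=\artanh C$ and $1-\overline{t^2}+\overline{v^2}(1-C)/2=C$. Inequality (\ref{ineq}) is therefore violated as soon as the correlation between two of these spins satisfies:
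\begin{equation}
-(M-1)\,\langle\sigma_{\hat{\mathbf e}}\otimes\sigma_{\hat{\mathbf e}}\rangle>\frac{C}{\artanh C} \label{wagner}
\end{equation}
This is the criterion of Wagner et al.\ \cite{Wagner}. We have derived it in this form because the intermediate relations (\ref{key}) and (\ref{G}) are needed in \S\ref{general}.

The quantity $\mathcal I$ is a linear combination of probabilities for fixed sets of directions, so (\ref{ineq}) is a Bell inequality in the ordinary sense. A finite number of settings is sufficient: rounding $\mathbf u(t)$ to a fine grid leaves (\ref{key}) valid, and changes the quantum value of $\mathcal I$ as little as we wish.

\subsection{A simple case: equal populations}
\label{equal}

We use the first group to measure the phase. We take $K$ even, measure $K/2$ spins along $Ox$ and $K/2$ along $Oy$, and form the vector $\mathbf R$ of the two mean results. Its polar angle $\hat\Phi$ (arbitrary if $\mathbf R=0$) is inserted in (\ref{frame}) to define $\hat{\mathbf n}=\mathbf n(\hat\Phi)$ and $\hat{\mathbf e}=\mathbf e_1(\hat\Phi)$.

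In the state $\varrho_\Phi^{\otimes P}$, the mean of $\mathbf R$ is $\mathbf R_0=x(\cos\Phi,\sin\Phi)$. The transverse part of $\hat{\mathbf n}$ is a point of the circle of radius $x$ that is closest to $\mathbf R$, so that $|\hat{\mathbf n}-\mathbf n|\le2|\mathbf R-\mathbf R_0|$. The number $\epsilon=\mathrm{Tr}(\varrho_\Phi\Pi)=|\hat{\mathbf n}-\mathbf n|^2/4$ is thus at most $|\mathbf R-\mathbf R_0|^2$. The second and fourth moments of a mean of independent signs then give:
\begin{equation}
\langle\epsilon\rangle_0\le\frac{2(2-x^2)}{K}\ ;\qquad\langle\epsilon^2\rangle_0=O(K^{-2}) \label{estim}
\end{equation}

Now assume $N_a=N_b$. Then $\hat{\mathbf e}$ lies along $Oz$ whatever the first results are. Since $\sum_{i=1}^N\sigma_z^{(i)}$ vanishes on (\ref{fock}), we have exactly $\langle\sigma_z\otimes\sigma_z\rangle=-1/(N-1)$. The quantity $\langle\Pi\rangle$ is the average of a positive operator acting on $K+1$ spins, to which (\ref{dom}) applies with $P$ replaced by $K+1$. Combining this with (\ref{estim}) and (\ref{wagner}), we find a violation whenever:
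\begin{equation}
\frac{P-K-1}{N-1}>\frac{C}{\artanh C}\qquad\text{with}\qquad 0<C\le1-\frac{4}{K\sqrt{1-(K+1)/N}} \label{finite}
\end{equation}
No approximation is involved. For $N=10^4$, $K=400$ and $C=0.9897$, the right-hand side is below $0.377$, and $P=4200$ is sufficient. For $N=10^6$, $K=10^4$ and $C=0.99959$, it is below $0.236$, and a quarter of the particles is sufficient. For large $N$, the choice $K\simeq N/\ln^2N$ gives a violation with $P=[2+o(1)]N/\ln N$.

\subsection{Transverse measurements only}
\label{transverse}

The preceding test uses directions outside the plane $xOy$, unlike refs.~\cite{FL,LM1,LM2}. We now show, still for $N_a=N_b$, that this can be avoided. The idea is to select a sequence of first results that squeezes the phase of the other particles.

We fix $0<\gamma<1$, take $K$ odd and close to $N^{3/5}$, and set $n=N-K$ and $c_m=e^{\gamma m^2/n}$. With $h=(K+1)/2$, consider the polynomial:
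\begin{equation}
F(Z)=\sum_{j=0}^Kc_{j-K/2}Z^j=Z^hF_1(Z)+Z^{h-1}F_1(1/Z)\ ;\qquad F_1(Z)=\sum_{j=0}^{h-1}c_{j+1/2}Z^j
\end{equation}
The coefficients of $F_1$ are positive and strictly increasing, so that its zeros satisfy $|Z|<1$ (Enestr\"om-Kakeya theorem). The two terms of $F$ therefore have no common zero, and their ratio is a non-constant finite Blaschke product, which has modulus $1$ only on the unit circle. All zeros $Z_j$ of $F$ thus lie on this circle.

Let $a_\alpha$ and $a_\beta$ be the annihilation operators of the two condensates. Obtaining the result $+1$ in a suitable transverse direction multiplies the state by $a_\alpha-Z_ja_\beta$, up to normalization. The $K$ results together apply the operator $\sum_jc_{j-K/2}\,a_\alpha^ja_\beta^{K-j}$. This sequence has non-zero probability, and it leaves the state $\sum_m\psi_m|n/2+m,n/2-m\rangle$ with:
\begin{equation}
\psi_m\propto\frac{c_m}{\sqrt{(n/2+m)!\,(n/2-m)!}}\qquad(|m|\le K/2)
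\end{equation}
Since $K^4/n^3\to0$, Stirling's formula gives $\psi_m^2\propto[1+o(1)]\,e^{-2(1-\gamma)m^2/n}$ uniformly in $m$. Hence $\langle m^2\rangle\simeq n/[4(1-\gamma)]$ and $\langle m^4\rangle=O(n^2)$. At the ends of the range, $\psi_m$ is smaller than any power of $1/N$, so that the end terms are negligible below. Elsewhere the operators $J_+=a_\alpha^\dagger a_\beta$ and $J_-=J_+^\dagger$ act as:
\begin{equation}
(J_\pm\psi)_m=\left(\frac n2\pm m\right)\frac{c_{m\mp1}}{c_m}\,\psi_m=\left[\frac n2\pm(1-\gamma)m+O\!\left(1+\frac{m^2}n\right)\right]\psi_m
\end{equation}
The sums of $\sigma_x$ and $\sigma_y$ over the $n$ spins are $J_++J_-$ and $(J_+-J_-)/i$. The first therefore has mean $n-O(1)$, and the second has mean square $[1-\gamma+o(1)]n$. For individual spins this means:
\begin{equation}
\langle\sigma_x\rangle=1-O(1/N)\ ;\qquad\langle\sigma_y\otimes\sigma_y\rangle=-\frac{\gamma+o(1)}N
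\end{equation}
We apply (\ref{wagner}) with $\hat{\mathbf n}$ along $Ox$ and $\hat{\mathbf e}$ along $Oy$. Its right-hand side is $[2+o(1)]/\ln N$, and $\gamma$ can be chosen arbitrarily close to $1$.

For every $\delta>0$ and $N$ large enough, the results of $P\ge(2+\delta)N/\ln N$ transverse measurements therefore violate a Bell inequality. Non-locality is present in the very situation for which (\ref{hidden}) was proposed, long before the last particle is detected. This violation, however, is conditioned on a rare sequence of results, and it gives no useful bound on $\Delta$.

\subsection{General case; a bound for all local models}
\label{general}

We return to arbitrary $p$. Inequality (\ref{ineq}) involves averages of variables that can be very large, and a model could alter these averages through events of tiny probability. To bound $\Delta$ we need an inequality for the probability of one event.

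We measure the phase as in \S\ref{equal}, and then the scores as in \S\ref{bell}, with:
\begin{equation}
K=2\lceil P/\ell^{6}\rceil\ ;\qquad\tau=\frac{\ell^6}{\sqrt P}\ ;\qquad\text{so that}\quad\frac1L=\frac2\ell+O\!\left(\frac{\ln\ell}{\ell^2}\right)
\end{equation}
We set $Y=\sum_ig_i$. For a fixed $a>0$, we consider the event:
\begin{equation}
\mathcal E:\qquad|Y|\le a\sqrt P\qquad\text{and}\qquad\sum_ig_i^2\ge(1-\ell^{-2})M \label{event}
\end{equation}

\emph{Local models.} We fix $\lambda$ and the first $K$ results, and call $V$ the mean of $\sum_ig_i^2$. The scores are independent and $g^4\le g^2/\tau^2$, so the variance of this sum is at most $V/\tau^2$. There are two cases.

If $V\le(1-2\ell^{-2})M$, Chebyshev's inequality shows that the second condition in (\ref{event}) has probability at most $\ell^4/(M\tau^2)=O(\ell^{-8})$.

Otherwise, (\ref{key}) gives:
\begin{equation}
\mathrm{Var}\,Y\ge\left(1-\frac1L\right)V\ge P\left[1-\frac2\ell-O\!\left(\frac{\ln\ell}{\ell^2}\right)\right]
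\end{equation}
By the Berry-Esseen theorem, the distribution function of a sum of independent variables differs from that of the Gaussian with the same mean and variance by at most a constant times $\sum_i\langle|g_i-y_i|^3\rangle/(\mathrm{Var}\,Y)^{3/2}$. Here this ratio is at most $2/(\tau\sqrt{\mathrm{Var}\,Y})=O(\ell^{-6})$. In addition, a Gaussian gives the largest weight to an interval when it is centered on that interval.

Combining the two cases and averaging, we obtain for every local model:
\begin{equation}
\mathcal P_{\rm loc}(\mathcal E)\le\Gamma\!\left(\frac a{\sqrt{1-2/\ell}}\right)+O\!\left(\frac{\ln\ell}{\ell^2}\right) \label{locbound}
\end{equation}
with a remainder that does not depend on the model.

\emph{Quantum mechanics.} In $\rho_0$, for fixed $\Phi$ and fixed first results, the scores are independent, and (\ref{G}) gives $V\ge M$. The second condition in (\ref{event}) then fails with probability at most $\ell^4/(V\tau^2)=O(\ell^{-8})$. By (\ref{dom}), the same estimate holds in $\rho$.

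Next we show that $Y$ is an accurate measurement of $S$. Equation (\ref{frame}) gives $\sigma_z=z\sigma_{\hat{\mathbf n}}+x\sigma_{\hat{\mathbf e}}$, that is $s=\sigma_{\hat{\mathbf e}}-2\zeta\Pi$. For given values of the $t_i$, let $\hat Y=\sum_{i>K}G_i$ be the observable associated with $Y$; the vectors $\hat{\mathbf n}$ and $\hat{\mathbf e}$ are regarded as functions of the commuting observables measured on the first group. By (\ref{G}):
\begin{equation}
\hat Y-S=-\sum_{i\le K}s_i+\sum_{i>K}(2\zeta-v_i)\,\Pi_i
\end{equation}
In $\rho_0$ the first sum has mean square $K$. In the second, for fixed $\Phi$ and fixed first results, the $\Pi_i$ behave as independent variables equal to $0$ or $1$, with mean $\epsilon$. The $v_i$ are independent and have zero mean. Using $(A_1+A_2)^2\le2A_1^2+2A_2^2$ for Hermitian operators, and then (\ref{estim}), we find:
\begin{equation}
\overline{\langle(\hat Y-S)^2\rangle_0}\le2K+2M(4\zeta^2+\tau^{-2})\langle\epsilon\rangle_0+8\zeta^2M^2\langle\epsilon^2\rangle_0=O(P/\ell^6) \label{meansq}
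\end{equation}
Again (\ref{dom}) extends this estimate to $\rho$.

According to (\ref{rho}), the quantum statistics can be generated by drawing $k$ with probability $H_k$ and performing the experiment on $|D_k\rangle$. Since $S|D_k\rangle=S_k|D_k\rangle$, the mean of $(Y-S_k)^2$ in this process equals the average of $(\hat Y-S)^2$ in $\rho$. Therefore $|Y-S_k|\le\sqrt P/\ell^2$, except with probability $O(\ell^{-2})$. Finally $H_k\le cB_k=O(P^{-1/2})$, so that an interval of values of $S_k$ of length $\sqrt P/\ell^2$ has probability $O(\ell^{-2})$. We conclude that:
\begin{equation}
\mathcal P_{\rm quant}(\mathcal E)\ge\sum_{|S_k|\le a\sqrt P}H_k-O(\ell^{-2}) \label{qbound}
\end{equation}

\emph{Comparison.} Assume first that $f\to0$ with $f\ge2/\ell$, and take $a=1$. All remainders in (\ref{window}), (\ref{locbound}) and (\ref{qbound}) are then $o(f)$. Since $\Gamma'(1)=2\kappa$, the right-hand side of (\ref{locbound}) is $\Gamma(1)+2\kappa/\ell+o(f)$, while that of (\ref{qbound}) is $\Gamma(1)+\kappa f+o(f)$. By subtraction:
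\begin{equation}
\Delta\ge\kappa\left(f-\frac2\ell\right)_+-o(f) \label{lower}
\end{equation}
For $f<2/\ell$ this relation is trivial.

If $f$ has a non-zero limit, we choose for $a$ the value that gives the maximum in (\ref{Df}), and obtain $\Delta\ge D(f)-o(1)$. Since $\Delta\le\Delta_0$, it follows that $\Delta\to D(f)$.

\section{An optimal local model}
\label{model}

It remains to show that no experiment, based on any inequality, can improve on (\ref{lower}). We assume $f\to0$ and construct a local model that reproduces as much as possible of the correction $-T\rho_0/N$ in (\ref{first}).

\subsection{The quantum correction to the probabilities}

We have $s\varrho_\Phi=\sigma_{\mathbf e_1}\varrho_\Phi=(\sigma_{\mathbf e_1}+i\sigma_{\mathbf e_2})/2$. Since $T$ commutes with $\rho_0$, the operator $T\rho_0$ is equal to its Hermitian part:
\begin{equation}
T\rho_0=\int_0^{2\pi}\frac{d\Phi}{2\pi}\sum_{i<j}\frac14\left[\sigma^{(i)}_{\mathbf e_1}\sigma^{(j)}_{\mathbf e_1}-\sigma^{(i)}_{\mathbf e_2}\sigma^{(j)}_{\mathbf e_2}\right]\otimes\varrho_\Phi^{\otimes(P-2)} \label{pairs}
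\end{equation}
We fix $\Phi$, an experiment, and the values of its random numbers; all estimates will be uniform in these choices. We may assume that all $P$ spins are measured. We number the measurements in chronological order and set:
\begin{equation}
\mathbf m_i=\eta_i\mathbf u_i\ ;\qquad q_i=\frac{1+\mathbf m_i\cdot\mathbf n}2\ ;\qquad\mathbf b_i=\frac{\mathbf m_{i\perp}}{2q_i}\ ;\qquad Q=\prod_iq_i
\end{equation}
Here $\perp$ denotes the two components along $\mathbf e_1$ and $\mathbf e_2$. If $q_i=0$, then $\mathbf m_{i\perp}=0$ and we put $\mathbf b_i=0$. For two-component vectors we write $\mathbf b\circ\mathbf b'=b_1b_1'-b_2b_2'$. For any real $\mu$, equation (\ref{pairs}) shows that the operator $\rho_0-\mu T\rho_0$ attributes to a sequence of results the $\Phi$ average of:
\begin{equation}
Q\Big[1-\mu\sum_{i<j}\mathbf b_i\circ\mathbf b_j\Big] \label{target}
\end{equation}

We regard $Q$ as a probability distribution on the sequences. Given the earlier results, the direction $\mathbf u_i$ is fixed, and a sum over $\eta_i=\pm1$ gives the conditional means:
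\begin{equation}
\langle\mathbf b_i\rangle=0\ ;\qquad\langle|\mathbf b_i|\rangle=|\mathbf u_{i\perp}|\ ;\qquad\langle|\mathbf b_i|^2\rangle\le1 \label{cond}
\end{equation}
The last one is $|\mathbf u_{i\perp}|^2/[1-(\mathbf u_i\cdot\mathbf n)^2]=1$ unless $\mathbf u_i=\pm\mathbf n$, where it vanishes.

For any sequence of vectors with the first and third properties, and any choice of components $\nu_1,\dots,\nu_r$:
\begin{equation}
\Big\langle\Big(\sum_{i_1<\dots<i_r}b_{i_1\nu_1}\cdots b_{i_r\nu_r}\Big)^2\Big\rangle\le P^r \label{mart}
\end{equation}
To see this, group the terms according to the last index $i_r$. Different groups are orthogonal, by the first property. By the third, the mean square of each group is at most that of a sum of the same type with $r-1$ factors. An induction on $r$ completes the proof.

\subsection{An additional variable for each spin}

We start from the model of Kochen and Specker for one spin \cite{KS}. The spin carries a unit vector $\bl$ with density $(\mathbf n\cdot\bl)_+/\pi$ on the sphere, and a measurement along $\mathbf u$ gives the sign of $\mathbf u\cdot\bl$. The basic identity is:
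\begin{equation}
\frac1\pi\int_{\mathbf n\cdot\bl>0,\ \mathbf m\cdot\bl>0}\bl\,d^2\lambda=\frac{\mathbf n+\mathbf m}2 \label{lune}
\end{equation}
It states that the total vector area of a wedge of the unit ball vanishes; the two flat faces have area $\pi/2$ and outward normals $-\mathbf n$ and $-\mathbf m$. The component of (\ref{lune}) along $\mathbf n$ is the quantum probability $(1+\mathbf m\cdot\mathbf n)/2$. Thus $P$ independent vectors $\bl_i$ reproduce the distribution $Q$.

We will correlate these vectors through the variables:
\begin{equation}
\bx=\frac1{\sqrt{PI}}\,\frac{\bl_\perp}{\mathbf n\cdot\bl}\quad\text{if }\mathbf n\cdot\bl>\varepsilon\ ;\qquad\bx=0\quad\text{otherwise}
\end{equation}
where:
\begin{equation}
\varepsilon=P^{-1/2}\ell^{-1/3}\ ;\qquad I=\int_\varepsilon^1\frac{1-u^2}u\,du=\frac\ell2+O(\ln\ell) \label{I}
\end{equation}
Each $\bx_i$ has zero mean, and its covariance matrix is $1/P$ times the identity. It is also uniformly small:
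\begin{equation}
|\bx_i|^2\le\frac1{\varepsilon^2PI}=O(\ell^{-1/3}) \label{small}
\end{equation}

We need the integral of $\bx$ over the region that gives a particular result. Each circle of constant $\mathbf n\cdot\bl$ contributes a non-negative multiple of $\mathbf m_\perp$ to the perpendicular part of (\ref{lune}), and the band $0<\mathbf n\cdot\bl\le\varepsilon$ has area $2\pi\varepsilon$. Therefore:
\begin{equation}
\int_{\mathbf m\cdot\bl>0}\bx\,\frac{(\mathbf n\cdot\bl)_+}{\pi}\,d^2\lambda=\frac{\chi}{\sqrt{PI}}\,\frac{\mathbf m_\perp}2\ ;\qquad0\le\chi\le1\ ;\qquad(1-\chi)|\mathbf m_\perp|\le4\varepsilon \label{chi}
\end{equation}
Since $\bx$ has zero mean, $\chi$ is the same for $\mathbf m$ and $-\mathbf m$. It depends on the direction of measurement, but not on the result.

\subsection{A positive distribution}

We fix $0<\gamma<1$. There exists an even polynomial $w_1$, strictly positive on the real axis, such that for a standard Gaussian variable:
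\begin{equation}
\langle w_1(X)\rangle=1\ ;\qquad\langle X^2w_1(X)\rangle=1-\gamma
\end{equation}
Indeed, polynomials are dense in the $L^2$ space with weight $(1+X^2)e^{-X^2/2}$. We can therefore approximate an even function concentrated near the origin by an even polynomial, whose normalized square has second moment below $1-\gamma$. A convex combination of this square with the constant $1$ gives $w_1$. We call $d$ its degree. We also set $w_2(X)=1+\gamma(X^2-1)/2$, which is strictly positive as well.

Let $\mathrm{He}_j$ be the Hermite polynomials, with generating function $e^{\omega X-\omega^2/2}$. We expand:
\begin{equation}
w_1(X_1)\,w_2(X_2)=\sum_{j\le d,\ k\le2}w_{jk}\,\mathrm{He}_j(X_1)\,\mathrm{He}_k(X_2)
\end{equation}
Here $w_{00}=1$, $w_{20}=-\gamma/2$ and $w_{02}=\gamma/2$; all other non-zero terms have $j+k\ge4$. We define a weight for the $P$ additional variables by:
\begin{equation}
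W=\sum_{j,k}w_{jk}E_{jk}\ ;\qquad E_{jk}=\frac{\partial^{\,j+k}}{\partial\omega_1^j\,\partial\omega_2^k}\prod_{i=1}^P(1+\bo\cdot\bx_i)\bigg|_{\bo=0} \label{W}
\end{equation}
This weight is symmetric in the $\bx_i$ and affine in each of them. For independent $\bl_i$ its mean is $1$, and (\ref{mart}) applied to the vectors $\sqrt{P/2}\,\bx_i$ shows that $\langle W^2\rangle=O(1)$.

We now show that $W$ is positive with overwhelming probability. With $\mathbf X=\sum_i\bx_i$, we write, near $\bo=0$:
\begin{equation}
\prod_i(1+\bo\cdot\bx_i)=e^{\bo\cdot\mathbf X-|\bo|^2/2}\,e^{U(\bo)}\ ;\qquad
U=\frac12\Big[|\bo|^2-\sum_i(\bo\cdot\bx_i)^2\Big]+\sum_{r\ge3}\frac{(-1)^{r-1}}r\sum_i(\bo\cdot\bx_i)^r
\end{equation}
Take $0<\delta<1$. Suppose that all $|\bx_i|\le\delta$, and that every element of the matrix $\sum_i\bx_i\bx_i^{T}$ is within $\delta$ of the corresponding element of the identity. For $r\ge3$ we then have $\sum_i|\bx_i|^r\le\delta\sum_i|\bx_i|^2\le4\delta$. The Taylor coefficients of $U$, and hence those of $e^U-1$, are thus $O(\delta)$ up to order $d+2$. Leibniz's rule gives:
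\begin{equation}
W=w_1(X_1)\,w_2(X_2)+O(\delta)\,(1+|X_1|)^d(1+|X_2|)^2
\end{equation}
The polynomials $w_1$ and $w_2$ are strictly positive and have degrees $d$ and $2$, so their product exceeds a positive constant times $(1+|X_1|)^d(1+|X_2|)^2$. We can therefore fix $\delta$, depending only on $w_1$ and $w_2$, so that the two conditions above imply $W>0$.

By (\ref{small}), the first condition always holds when $P$ is large. Each matrix element in the second is a sum of independent terms bounded by $O(\ell^{-1/3})$; it has the required mean, and its variance is at most $\sum_i\langle|\bx_i|^4\rangle=O(\ell^{-1/3})$. Bernstein's inequality then shows that the second condition fails with probability $O(e^{-c'\ell^{1/3}})$, for some $c'>0$. By the Cauchy-Schwarz inequality, the negative part of $W$ has mean $O(e^{-c'\ell^{1/3}/2})$.

We can now define the model. The phase $\Phi$ is drawn uniformly. The vectors $\bl_i$ are then drawn with the joint density:
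\begin{equation}
\frac{(W)_+}{\langle(W)_+\rangle}\prod_{i=1}^P\frac{(\mathbf n\cdot\bl_i)_+}{\pi} \label{density}
\end{equation}
and each spin gives the sign of $\mathbf u_i\cdot\bl_i$. This density is non-negative and does not depend on the experiment, so the model is local. If we replace its first factor by $W$, the probability of any event changes by $O(e^{-c'\ell^{1/3}/2})$ only.

\subsection{Calculation of the probability}

With this replacement the integral over the $\bl_i$ can be done exactly, because $W$ is affine in each $\bx_i$. According to (\ref{chi}), the weight of a sequence of results is $Q$ times the value of $W$ at $\bx_i=\chi_i\mathbf b_i/\sqrt{PI}$:
\begin{equation}
Q\Big[1-\frac\gamma{PI}\sum_{i<j}\chi_i\chi_j\,\mathbf b_i\circ\mathbf b_j+\text{terms of degree at least }4\Big] \label{modelprob}
\end{equation}
The factor $\chi_i$ is determined by the earlier results, so (\ref{mart}) applies to the vectors $\chi_i\mathbf b_i$. A term of degree $r$ therefore has mean modulus $O(I^{-r/2})$ with respect to $Q$. The terms of degree at least $4$ are finite in number, and they contribute $O(\ell^{-2})$ to the probability of any event.

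To remove the factors $\chi$, we set $\mathbf d_i=(1-\chi_i)\mathbf b_i$ and write:
\begin{equation}
\sum_{i<j}(1-\chi_i\chi_j)\,\mathbf b_i\circ\mathbf b_j=\sum_i\mathbf d_i\circ\sum_{j>i}\mathbf b_j+\sum_j\Big(\sum_{i<j}\chi_i\mathbf b_i\Big)\circ\mathbf d_j
\end{equation}
By (\ref{cond}) and (\ref{chi}), the mean of $|\mathbf d_i|$ given the earlier results is at most $4\varepsilon$. In the first sum we condition on the results up to step $i$; the inner sum then has mean modulus at most $\sqrt P$, by the orthogonality used for (\ref{mart}). In the second sum we first average $|\mathbf d_j|$ given the earlier results, and then use the same bound for the inner sum. The whole expression thus has mean modulus at most $8\varepsilon P^{3/2}$. After multiplication by $\gamma/PI$, this is $O(\ell^{-4/3})$.

We now compare (\ref{modelprob}) with (\ref{target}), and average over $\Phi$ and over the random numbers of the experiment. Uniformly in the experiment and in the event, the model (\ref{density}) reproduces the predictions of $\rho_0-(\gamma/PI)\,T\rho_0$ within $O(\ell^{-4/3})$.

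The last step is to adjust the size of the correction. We use the model (\ref{density}) with probability $\vartheta=\min(1,fI/\gamma)$, and the hidden phase model otherwise. This mixture is local. It reproduces the predictions of $\rho_0-\mu T\rho_0$, with $\mu=\min(1/N,\gamma/PI)$, within $\vartheta\,O(\ell^{-4/3})=O(f\ell^{-1/3})$. Equations (\ref{first}) and (\ref{Tnorm}) then give:
\begin{equation}
\Delta\le\frac12\left(\frac1N-\mu\right)\|T\rho_0\|_1+O(f\ell^{-1/3}+f^2)=\kappa\left(f-\frac\gamma I\right)_++o(f) \label{upper}
\end{equation}
By (\ref{I}), $\gamma/I=2\gamma'/\ell$ with $\gamma'\to\gamma$. For $0\le\gamma'\le1$ we have:
\begin{equation}
\left(f-\frac{2\gamma'}\ell\right)_+\le\left(f-\frac2\ell\right)_++(1-\gamma')f
\end{equation}
The upper limit of $[\Delta-\kappa(f-2/\ell)_+]/f$ is therefore at most $\kappa(1-\gamma)$. Since $\gamma$ is arbitrarily close to $1$, this matches (\ref{lower}) and completes the proof of (\ref{main}).

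The construction also suggests a physical reading of the threshold. The number $I$ is essentially the Fisher information that the additional variable of one spin carries about the direction $\mathbf n$, whereas an actual measurement extracts one unit at most. By suppressing the collective fluctuation of the additional variables, a local model can thus reduce the observed variance by a fraction $1/I\simeq2/\ln P$. Inequality (\ref{key}) shows that no other choice of variables does better. Fixed populations require a reduction by $P/N$, and the threshold is the point where these two numbers meet.

\section{Conclusion}

The domain $1\ll P\ll N$, where the hidden phase is usually taken as a complete local description, contains a threshold at $P\ln P=2N$, that is $P\simeq2N/\ln N$. Its position does not depend on the ratio of the populations. Below the threshold, there is a local model whose error is negligible compared with that of the hidden phase. Above it, a fraction $1-2N/(P\ln P)$ of that error cannot be removed by any local model. When $P\gg N/\ln N$, and in particular when a fixed fraction of the particles is measured, the hidden phase is asymptotically the best local model, so that all of its leading error is a non-local effect. It follows that Dicke states with a fixed ratio of populations remain Bell non-local after the loss of a fraction of their particles that tends to one, to be compared with the fractions below one half of refs.~\cite{Div,Wies}.

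These results have limits that should be kept in mind. Equation (\ref{main}) is asymptotic, and our estimates of its remainders decrease only logarithmically; for a given $N$, the usable criterion is (\ref{finite}). We have considered ideal projective measurements on individual spins, and the test that reaches (\ref{main}) uses one round of communication to distribute the measured phase. Finally, below the threshold we have proved that $\Delta=o(P/N)$, not that $\Delta=0$. Whether much smaller violations survive there remains an open question.

\end{document}
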